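\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fx}{\mathsf{x}}
\newcommand{\fy}{\mathsf{y}}
\newcommand{\fz}{\mathsf{z}}
\newcommand{\spacer}{\mathsf{S}}
\newcommand{\beam}{\mathsf{M}}
\DeclareMathOperator{\comb}{comb}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{The tiling problem is undecidable for 5 Wang bars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a set of 5 Wang bars tiles the
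plane. The smallest number of bars for which this was known is 29, and the
problem is decidable for 2 bars. Our bars use two colors on horizontal edges
and one color on vertical edges, and three of them are fixed. It follows that
the domino problem is undecidable for Wang tile sets having only 4 more tiles
than colors on one of their sides, where the previous bound was 25. The same
results hold for periodic tilings, and there is an aperiodic set of 5 Wang
bars. The proof has two steps. The three fixed bars turn the matching of colors
into an exclusion rule between sparse marks. The marks of the other two bars
then force the positions of the longest bar to encode a tiling by a given Wang
tile set.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Wang bar} is a rectangle of height one and integer length with a color
on each unit edge of its boundary, see Figure~\ref{fig:fillers}. A finite set
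of bars \emph{tiles the plane} if translated copies of its elements can be laid
on the integer grid, without holes or overlaps, so that the colors agree on all
shared edges. Bars of length one are \emph{Wang tiles}, for which Berger
\cite{Ber66} proved that the existence of a tiling is undecidable.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=1.05,every node/.style={font=\footnotesize}]
\draw (0,0) rectangle (1,1);
\draw (2.5,0) rectangle (5.5,1);
\draw (7,0) rectangle (10,1);
\foreach \p/\u/\v in {0/1/0, 2.5/1/0, 3.5/0/0, 4.5/1/0, 7/1/0, 8/1/1, 9/1/0}
{\node at (\p+.5,.8) {$\u$}; \node at (\p+.5,.2) {$\v$};}
\foreach \p in {3.5,4.5,8,9} {\draw[dotted] (\p,0) -- (\p,1);}
\node at (.5,-.35) {$\fx$};
\node at (4,-.35) {$\fy$};
\node at (8.5,-.35) {$\fz$};
\end{tikzpicture}
\end{center}
\caption{The Wang bars $\fx$, $\fy$ and $\fz$. All vertical edges have the same
color.}
\label{fig:fillers}
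\end{figure}

Bounding the number of Wang tiles leaves finitely many instances, so it makes
the problem trivially decidable. Jeandel and Rolin \cite{JR12} proposed to
bound instead the \emph{deficiency} of a Wang tile set: its cardinality minus
the largest number of colors used on one of the four sides. When the deficiency
is small, most tiles have at most one possible neighbor in some direction.
Gluing tiles along these forced choices is what led them to Wang bars. The
question is how small the number of bars, or the deficiency, can be while the
tiling problem remains undecidable.

The known answers are gathered in Table~\ref{tab:known}. Jeandel and Rolin
proved decidability for 2 bars and undecidability for 44. Yang and Zhang
\cite{YZ24} lowered the second number to 29. Both reductions adapt Ollinger's
construction for polyominoes \cite{Oll09}, in which one long tile lists a whole
Wang tile set and other tiles select an entry of the list and transmit its
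colors. Much smaller bounds are now known for tiles of general shape
\cite{DL25,Sta25,Two26}. Those tiles extend over an unbounded number of rows,
so these results give no bound for bars.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcccll}
Authors & Year & Bars & Deficiency & Tiling problem & Reference\\
\hline
Jeandel, Rolin & 2012 & $2$  & $\leq1$ & decidable   & \cite{JR12}\\
Jeandel, Rolin & 2012 & $44$ & $43$    & undecidable & \cite{JR12}\\
Yang, Zhang    & 2024 & $29$ & $25$    & undecidable & \cite{YZ24}\\
This article   & 2026 & $5$  & $4$     & undecidable & Corollary~\ref{cor:main}
\end{tabular}
\end{center}
\caption{The tiling problem for a fixed number of Wang bars, and for Wang tile
sets of fixed deficiency.}
\label{tab:known}
\end{table}

We show that the three bars of Figure~\ref{fig:fillers} together with two more
can simulate any Wang tile set. A bar is \emph{binary} if its horizontal edges
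have colors in $\{0,1\}$ and its vertical edges have one fixed color.

\begin{theorem}\label{thm:main}
From any nonempty finite set $\T$ of Wang tiles, one can compute two binary
Wang bars $\spacer$ and $\beam$ such that the set
$\B_\T=\{\fx,\fy,\fz,\spacer,\beam\}$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\B_\T$ tiles the plane if and only if $\T$ does.
\item[\rm(ii)] $\B_\T$ admits a doubly periodic tiling if and only if $\T$
does.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $k\geq5$. The existence of a tiling and the existence of a doubly periodic
tiling are both undecidable for sets of $k$ binary Wang bars, and for Wang tile
sets of deficiency $k-1$. Each of these two classes contains an aperiodic set.
\end{corollary}

With \cite{JR12}, this settles the tiling problem for every number of bars
other than 3 and 4, and for every deficiency other than 2 and 3. We do not
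settle these remaining cases.

We use no bars for selecting entries or transmitting colors. Every second row
of a tiling consists of $\fx$, $\fy$ and $\fz$ only, and its sole effect is to
keep the marks of the two neighboring rows apart. This exclusion rule holds the
copies of $\beam$ close to the points of a lattice. The offset between two
neighboring copies then encodes a pair of matching Wang tiles. Letting the
position of a long tile represent a Wang tile goes back to \cite{Oll09}, and
rows of long blocks separated by gaps are also used by Stade \cite{Sta25}. To
decode the offsets, we use the classical device of integers with distinct sums
\cite{Sid32}.

The difficulty is to make the four offsets around a cell of the lattice refer
to the same four Wang tiles. Their alternating sum vanishes, but this also
happens whenever opposite offsets are equal, which would allow a periodic
tiling. We exclude this by giving $\fx$ a second role. A single copy of $\fx$
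fits between two long bars, and its presence is one bit of information that can
be read both from above and from below.

Section~\ref{sec:prelim} fixes the notation and the encoding of Wang tiles by
integers. Section~\ref{sec:rulers} describes the tilings by $\fx$, $\fy$, $\fz$
and any set of sparsely marked bars. The bars $\spacer$ and $\beam$ are defined
in Section~\ref{sec:construction}. We pass from tilings by $\B_\T$ to tilings
by $\T$ in Section~\ref{sec:decoding}. Section~\ref{sec:undecidability} gives
the converse and the proofs of the results stated above.

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the facts on tilings that we need, and we prove an
arithmetic lemma. Throughout, $\N=\{0,1,2,\dots\}$ and $[a,b]$ is the set of
integers $p$ with $a\leq p\leq b$.

\subsection{Wang bars and Wang tiles}

The elements $(p,r)$ of $\Z^2$ are called \emph{cells}, with \emph{column} $p$
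and \emph{row} $r$. A binary bar of length $n$ is given by its top word and its
bottom word, both in $\{0,1\}^n$ and indexed by $[0,n-1]$. A \emph{tiling} by a
set of binary bars is a partition of each row into intervals, each labeled by a
bar of that length, such that the top color of every cell $(p,r)$ is the bottom
color of $(p,r+1)$. The \emph{position} $\pos(P)$ of a copy $P$ of a bar is the
column of its leftmost cell.

A \emph{period} of a tiling is a nonzero translation preserving it. A tiling is
\emph{doubly periodic} if it has two linearly independent periods. A set of
bars is \emph{aperiodic} if it tiles the plane and none of its tilings has a
period. We use the following known results on finite sets of Wang tiles.
\begin{enumerate}
\item[(W1)] The existence of a tiling is undecidable, and there exists an
aperiodic set \cite{Ber66}.
\item[(W2)] The existence of a doubly periodic tiling is undecidable
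\cite{GK72}.
\item[(W3)] A set that tiles $\N^2$ also tiles $\Z^2$. A set that has a tiling
with a period also has a doubly periodic tiling. See \cite[Chapter 11]{GS87}.
\end{enumerate}

\subsection{Encoding Wang tiles by integers}\label{sec:labels}

Fix a nonempty finite set $\T$ of Wang tiles. A \emph{label} is an element
$t=(\tau,a,b)$ of $\Lambda=\T\times\{0,1\}^2$, and its \emph{parity} is
$\chi(t)=a$. The horizontal and vertical matching relations on $\Lambda$ are
\begin{align*}
H&=\bigl\{\bigl((\tau,a,b),(\tau',1-a,b)\bigr)\in\Lambda^2 \bigm|
  \textsc{right}(\tau)=\textsc{left}(\tau')\bigr\},\\
V&=\bigl\{\bigl((\tau,a,b),(\tau',a,1-b)\bigr)\in\Lambda^2 \bigm|
  \textsc{top}(\tau)=\textsc{bottom}(\tau')\bigr\}.
\end{align*}
The two labels of a pair in $H$ have opposite parities. Those of a pair in $V$
are distinct and have the same parity. We write $H^{-1}$ and $V^{-1}$ for the
sets of reversed pairs.

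Enumerate the labels as $t_0,\dots,t_{|\Lambda|-1}$ and let
\[
c(t_i)=10\cdot5^i
\qquad\text{and}\qquad
R=10\cdot5^{|\Lambda|}.
\]
By uniqueness of expansions in base $5$, a sum of at most four values of $c$
determines the multiset of labels involved. In particular, a pair $(t,t')$ of
distinct labels is determined by $c(t')-c(t)$. Indeed,
$c(t')-c(t)=c(u')-c(u)$ gives $\{t',u\}=\{u',t\}$ as multisets, so $t'=u'$ and
$t=u$. Hence
\[
D_H=\{c(t')-c(t)\mid(t,t')\in H\}
\qquad\text{and}\qquad
D_V=\{c(t')-c(t)\mid(t,t')\in V\}
\]
are disjoint sets of multiples of $10$ of absolute value less than $R$.

The next lemma tells when four pairs are the four sides of one $2\times2$
pattern.

\begin{lemma}\label{lem:square}
Let $(s,e),(w',n)\in H$ and $(s',w),(e',n')\in V$. Suppose that
\begin{equation}\label{eq:square}
c(e)-c(s)+c(n')-c(e')=c(w)-c(s')+c(n)-c(w'),
\end{equation}
and that $\chi(w)=\chi(w')$ and $\chi(e)=\chi(e')$. Then $s=s'$, $w=w'$, $e=e'$
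and $n=n'$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:square} gives the equality of multisets
\[
\{s',w',e,n'\}=\{s,w,e',n\}.
\]
Let $\alpha=\chi(w)$ and $\beta=\chi(e)$. The parities on the left are
$\alpha,\alpha,\beta,\beta$, and those on the right are
$1-\beta,\alpha,\beta,1-\alpha$. Comparing their sums yields $\beta=1-\alpha$.
Separating the labels by parity, we get $\{s',w'\}=\{s,w\}$ and
$\{e,n'\}=\{e',n\}$. The result follows since $s'\neq w$ and $e'\neq n'$.
\end{proof}

\section{Tilings by rulers and fillers}\label{sec:rulers}

In this section, we show that $\fx$, $\fy$ and $\fz$ replace the matching of
colors by an exclusion rule. We call these three bars \emph{fillers}. With the
top word written above the bottom word, they are
\[
\fx=\binom{1}{0},\qquad \fy=\binom{101}{000},\qquad \fz=\binom{111}{010}.
\]
A set of integers is \emph{sparse} if any two of its elements differ by at
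least $3$.

\begin{definition}\label{def:ruler}
Let $n\geq11$ and let $A,C\subseteq[2,n-3]$ be sparse sets with
$\{2,5,8\}\subseteq A$ and $5\in C$. The \emph{ruler} of length $n$ with
\emph{upper marks} $A$ and \emph{lower marks} $C$ is the binary bar whose top
word has a $1$ exactly on $A$ and whose bottom word has a $0$ exactly on $C$.
\end{definition}

Until the end of the section, we consider tilings by the three fillers and a
finite set of rulers. A cell is \emph{long} if it belongs to a ruler and
\emph{short} if it belongs to a filler.

\begin{lemma}\label{lem:rectangle}
In a tiling, every rectangle of width $3$ and height $2$ contains both a long
cell and a short cell.
\end{lemma}

\begin{proof}
Three consecutive long cells of a row show at most one $1$ on top and at most
one $0$ at the bottom. Three consecutive short cells show at most one $0$ on
top and at most one $1$ at the bottom. If the six cells were of the same kind,
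the word of length $3$ between the two rows would contain at most one $0$ and
at most one $1$.
\end{proof}

\begin{lemma}\label{lem:exclusion}
In a tiling, suppose that a ruler of row $r-1$ has an upper mark in column $p$
and that a ruler of row $r+1$ has a lower mark in column $q$. Then
$|p-q|\geq3$.
\end{lemma}

\begin{proof}
The lower ruler covers the columns $[p-2,p+2]$. A ruler containing $(p,r)$
would cover three consecutive ones among them, against
Lemma~\ref{lem:rectangle}. So $(p,r)$ is short. Its bottom color is $1$, hence
it is the middle cell of a copy of $\fz$. In the same way, $(q,r)$ is the
middle cell of a copy of $\fy$. These two copies are disjoint.
\end{proof}

\begin{lemma}\label{lem:next}
In a tiling, every ruler is followed in its row either by a ruler, or by one
copy of $\fx$ and then a ruler.
\end{lemma}

\begin{proof}
We may assume that the last cell of the ruler is $(-1,0)$. Suppose that the
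cells $(0,0)$, $(1,0)$ and $(2,0)$ are short. By Lemma~\ref{lem:rectangle},
some ruler of row $1$ meets the columns $[0,2]$, and it cannot cover all of
$[-3,-1]$. Its position $q$ thus lies in $[-2,2]$. Likewise, row $-1$ contains
a ruler at a position $p\in[-2,2]$. The lower mark $q+5$ of the first is within
distance $1$ of one of the upper marks $p+2$, $p+5$, $p+8$ of the second. This
contradicts Lemma~\ref{lem:exclusion}.

So the next ruler of row $0$ has position $0$, $1$ or $2$, and it remains to
exclude the last case. In that case $(0,0)$ and $(1,0)$ are copies of $\fx$, so
$(0,1)$ and $(1,1)$ both have bottom color $1$. A ruler containing $(0,1)$
would cover the columns $[-3,-1]$ or the columns $[2,4]$, which
Lemma~\ref{lem:rectangle} forbids. Therefore $(0,1)$ is the middle cell of a
copy of $\fz$, and $(1,1)$ has bottom color $0$. This is a contradiction.
\end{proof}

\begin{definition}\label{def:stack}
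A \emph{track} is a partition of $\Z$ into rulers and copies of $\fx$, with no
two copies of $\fx$ adjacent. These copies of $\fx$ are called \emph{shims}.
The \emph{upper marks} of a track are its columns of top color $1$, and its
\emph{lower marks} are its columns of bottom color $0$.

In a sequence $(T_r)_{r\in\Z}$ of tracks, a \emph{clash} is a pair made of an
upper mark of some $T_r$ and a lower mark of $T_{r+1}$ at distance at most $2$.
A \emph{stack} is a sequence of tracks with no clash.
\end{definition}

A shim is both an upper and a lower mark. The upper marks of a track form a
sparse set, and so do its lower marks, because the first two and the last two
cells of a ruler are unmarked.

\begin{proposition}\label{prop:stack}
For every stack $(T_r)_{r\in\Z}$, there is a unique tiling whose row $2r$ is
$T_r$ for all $r$. Up to a vertical translation, every tiling is of this form.
\end{proposition}

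\begin{proof}
Consider a tiling. By Lemma~\ref{lem:next}, the short cells to the right of a
ruler in its row are at distance at least $12$ from each other. If two adjacent
rows both contained a ruler, there would be a $3\times2$ rectangle of long
cells far to the right. If neither did, there would be one of short cells. By
Lemma~\ref{lem:rectangle}, rows with and without rulers must therefore
alternate, and we may assume that the even rows are those with rulers.

The same lemma now shows that an even row has no three consecutive short cells.
It thus contains rulers arbitrarily far to the left, and it is a track by
Lemma~\ref{lem:next}. Call $T_r$ the track in row $2r$. Row $2r+1$ consists of
fillers, and its colors match those of its neighbors if and only if
\begin{itemize}
\item its copies of $\fz$ are centered exactly at the upper marks of $T_r$, and
\item its copies of $\fy$ are centered exactly at the lower marks of $T_{r+1}$.
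\end{itemize}
For any two tracks, both sets of marks are sparse. So the prescribed copies are
pairwise disjoint if and only if there is no clash. In that case the row is
completed in a unique way by copies of $\fx$. This proves both statements.
\end{proof}

\section{The set $\B_\T$}\label{sec:construction}

In this section, we define the two rulers $\spacer$ and $\beam$, whose copies
we call \emph{spacers} and \emph{beams}. We keep the notation of
Section~\ref{sec:labels} and set
\[
K=20R,\qquad g=2RK+R,\qquad J=[2K,\,2g-2K].
\]
Note that $R>10$ and $g>7K$. For an interval $I$ with at least three elements,
let
\[
\comb(I)=\{p\in I\mid p\equiv2\bmod3\}.
\]
This set is sparse, and every point of $I$ is within distance $2$ of it.

\subsection{The spacer}

The ruler $\spacer$ has length $K$. Its set of upper marks and its set of lower
marks are both equal to
\[
\comb([0,10R])\cup\{15R\}.
\]
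The mark $15R$ is the \emph{needle} of the spacer. In a track, every other
marked column is at distance at least $5R$ from a given needle.

\subsection{The beam}

The ruler $\beam$ has length $5g$. Its \emph{left wing} is $[0,2g-1]$ and its
\emph{right wing} is $[3g,5g-1]$. For $Q\in\{H,V\}$, let
\[
U_Q=\{u\in[-2R,2R]\mid u\equiv0,\ 3\text{ or }7\bmod 10\}\setminus D_Q.
\]
This set is sparse. An integer strictly between $10j$ and $10j+10$ is within
distance $2$ of $10j+3$ or of $10j+7$. Since $2R$ and the elements of $D_Q$ are
multiples of $10$, every $\delta\in[-2R,2R]$ satisfies
\begin{equation}\label{eq:gauge}
\delta\in D_Q
\iff
|\delta-u|\geq3\text{ for all }u\in U_Q.
\end{equation}
For $Q\in\{H,V,H^{-1},V^{-1}\}$, let
\begin{align*}
\Pi^-(Q)&=\{2g+15R+c(u')-c(u)+(3-5\chi(u'))\mid(u,u')\in Q\},\\
\Pi^+(Q)&=\{3g-5R+c(u')-c(u)-(3-5\chi(u'))\mid(u,u')\in Q\}.
\end{align*}
These sets are sparse, as distinct pairs of $Q$ give distinct multiples
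$c(u')-c(u)$ of $10$.

The marks of $\beam$ are listed in Table~\ref{tab:beam} in their order from
left to right. On each side, marks from different lines of the table are more
than $R$ apart. Thus $\beam$ satisfies Definition~\ref{def:ruler}.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ll|ll}
 & \multicolumn{2}{l|}{Upper marks} & \multicolumn{2}{l}{Lower marks}\\
\hline
Left wing & & $2,\ 5,\ 8$ & & $5$\\
 & gauge & $K+U_V$ & pointer & $K$\\
 & guard & $\comb(J)$ & posts & $2K-2R,\ \ 2g-2K+2R$\\
\hline
Middle & probes & $\Pi^-(V)$ & probes & $\Pi^-(H^{-1})$\\
 & probes & $\Pi^+(H)$ & probes & $\Pi^+(V^{-1})$\\
\hline
Right wing & gauge & $3g+K+U_H$ & pointer & $3g+K$\\
 & guard & $\comb(3g+J)$ & posts & $3g+2K-2R,\ \ 5g-2K+2R$
\end{tabular}
\end{center}
\caption{The marks of the beam $\beam$.}
\label{tab:beam}
\end{table}

Each kind of mark has one purpose. A guard fits only between the two posts of a
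wing, which aligns two wings approximately. The pointer and the gauge then
restrict their exact offset. The probes read the needles of two spacers, and so
detect the shims next to the neighboring beams.

We set $\B_\T=\{\fx,\fy,\fz,\spacer,\beam\}$. From now on, the rulers of all
tracks are spacers and beams.

\section{Decoding the tilings by $\B_\T$}\label{sec:decoding}

In this section, we show that the beams of a stack are arranged as in
Figure~\ref{fig:face}, and that their offsets describe a tiling by $\T$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[xscale=1.15,yscale=.8]
\foreach \p/\h/\name in {0/0/P, -3/1/W, 3/1/E, 0/2/N}
{\fill[black!12] (\p,\h) rectangle (\p+2,\h+.65);
 \fill[black!12] (\p+3,\h) rectangle (\p+5,\h+.65);
 \draw (\p,\h) rectangle (\p+5,\h+.65);
 \node at (\p+2.5,\h+.32) {$\name$};}
\draw (2,1) rectangle (3,1.65);
\foreach \p in {1,...,7} {\draw (2+\p/8,1) -- (2+\p/8,1.65);}
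\end{tikzpicture}
\end{center}
\caption{Four beams in three consecutive tracks, with their wings shaded. The
gap between $W$ and $E$ consists of spacers and shims. The rows of fillers are
not drawn.}
\label{fig:face}
\end{figure}

\begin{lemma}\label{lem:exists}
Every stack contains a beam.
\end{lemma}

\begin{proof}
Suppose not. Then consecutive lower marks of $T_1$ differ by at most $5R+2$.
Take a spacer of $T_0$, at position $p$. The interval $p+[0,10R]$ contains a
lower mark of $T_1$, and this mark clashes with one of the upper marks
$p+\comb([0,10R])$.
\end{proof}

\begin{lemma}\label{lem:neighbors}
Let $P$ be a beam in the track $T_r$ of a stack. Then $T_{r+1}$ contains unique
beams $\lambda(P)$ and $\rho(P)$ such that
\[
\pos(\lambda(P))-\pos(P)\in-3g+D_V
\qquad\text{and}\qquad
\pos(\rho(P))-\pos(P)\in3g+D_H.
\]
These two beams are consecutive in $T_{r+1}$, and
$\lambda(\rho(P))=\rho(\lambda(P))$.
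\end{lemma}

\begin{proof}
Two consecutive lower marks of a track differ by at most $g+3K$, unless they
are the two posts of one wing. Inside a ruler, this is read from the
definitions. Across a junction, it holds because every ruler has the lower mark
$5$ and a lower mark among its last $2K$ cells.

Assume that $\pos(P)=0$ and let $o\in\{0,3g\}$. Because of the guard
$\comb(o+J)$, the interval $o+J$ contains no lower mark of $T_{r+1}$. It has
$2g-4K+1>g+3K$ elements, so it lies strictly between the posts of some wing in
$T_{r+1}$. This wing starts in a column $o+\delta$ with $|\delta|<2R$, and its
pointer is $o+K+\delta$. The pointer does not clash with the gauge of $P$. By
\eqref{eq:gauge}, we get $\delta\in D_V$ if $o=0$, and $\delta\in D_H$ if
$o=3g$.

We have found two distinct wings in $T_{r+1}$, starting in columns $\delta_1$
and $3g+\delta_2$ with $\delta_1\in D_V$ and $\delta_2\in D_H$. If they
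belonged to the same beam, we would have $\delta_1=\delta_2$, whereas
$D_V\cap D_H=\varnothing$. So they belong to two beams, at positions
\[
p_1\in\{\delta_1,\ \delta_1-3g\}
\qquad\text{and}\qquad
p_2\in\{3g+\delta_2,\ \delta_2\}.
\]
The positions of distinct beams of a track differ by at least $5g$. This forces
$p_1=\delta_1-3g$ and $p_2=3g+\delta_2$. It also gives uniqueness, and shows
that no beam fits between these two.

Finally, $\lambda(\rho(P))$ and $\rho(\lambda(P))$ are beams of $T_{r+2}$ whose
positions lie in $[-2R,2R]$. Hence they are equal.
\end{proof}

The spacers and shims between two consecutive beams of a track form a
\emph{gap}. The following lemma describes how a beam reads a gap. It is stated
for arbitrary tracks, since we use it in both directions.

\begin{lemma}\label{lem:shims}
Consider two consecutive tracks. Let $P$ be a beam in one of them, and let $W$
and $E$ be consecutive beams in the other. Set $(Q^-,Q^+)=(V,H)$ if $P$ is in
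the lower track, and $(Q^-,Q^+)=(H^{-1},V^{-1})$ if $P$ is in the upper track.
Suppose that
\[
\pos(W)-\pos(P)=-3g+c(w)-c(t),
\qquad
\pos(E)-\pos(P)=3g+c(e)-c(t')
\]
with $(t,w)\in Q^-$ and $(t',e)\in Q^+$. Let
$\varepsilon,\varepsilon'\in\{0,1\}$ be the numbers of shims just after $W$ and
just before $E$. Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] no clash between the two tracks involves a probe of $P$ or a mark
of the gap between $W$ and $E$;
\item[\rm(ii)] $\varepsilon=\chi(w)$ and $\varepsilon'=\chi(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\pos(P)=0$, and let $\delta=c(w)-c(t)$ and $\delta'=c(e)-c(t')$.
The gap occupies $[2g+\delta,3g+\delta'-1]$, so it contains a spacer and lies
in $[2g-R,3g+R]$. The only marks of the track of $P$ in $[2g-2R,3g+2R]$ are
probes of $P$. Every clash involving the gap therefore involves a probe. The
probes on the side of $P$ that faces the gap are $\Pi^-(Q^-)\cup\Pi^+(Q^+)$.

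The needles of the first and of the last spacer of the gap are in the columns
\[
a=2g+15R+\delta+\varepsilon
\qquad\text{and}\qquad
a'=3g-5R+\delta'-\varepsilon'.
\]
Let $\pi\in\Pi^-(Q^-)$ be the probe defined by a pair $(u,u')$. Then
\begin{equation}\label{eq:probe}
\pi-a=\bigl(c(u')-c(u)-\delta\bigr)+\bigl(3-5\chi(u')-\varepsilon\bigr),
\end{equation}
and the second term lies in $[-3,3]$. Hence $|\pi-a|<3R$. All other marked
columns of the track of the gap are at distance at least $5R$ from $a$, so
$\pi$ can only clash with $a$.

If $(u,u')\neq(t,w)$, the first term of \eqref{eq:probe} is a nonzero multiple
of $10$, and there is no clash. If $(u,u')=(t,w)$, then
\[
|\pi-a|=|3-5\chi(w)-\varepsilon|=
\begin{cases}
3&\text{if }\varepsilon=\chi(w),\\
2&\text{if }\varepsilon\neq\chi(w).
\end{cases}
\]
Thus $\Pi^-(Q^-)$ is involved in no clash exactly when $\varepsilon=\chi(w)$.

For the probe $\pi\in\Pi^+(Q^+)$ defined by $(u,u')$, we have
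\[
\pi-a'=\bigl(c(u')-c(u)-\delta'\bigr)-\bigl(3-5\chi(u')-\varepsilon'\bigr).
\]
By the same argument, $\Pi^+(Q^+)$ is involved in no clash exactly when
$\varepsilon'=\chi(e)$.
\end{proof}

\begin{proposition}\label{prop:decode}
If $\B_\T$ tiles the plane, then so does $\T$. If $\B_\T$ admits a doubly
periodic tiling, then so does $\T$.
\end{proposition}

\begin{proof}
Take a tiling by $\B_\T$ and the stack given by Proposition~\ref{prop:stack}.
By Lemma~\ref{lem:neighbors}, each beam $P$ determines a unique pair
$h(P)=(s,e)\in H$ and a unique pair $v(P)=(s',w)\in V$ such that
\begin{align*}
\pos(\rho(P))-\pos(P)&=3g+c(e)-c(s),\\
\pos(\lambda(P))-\pos(P)&=-3g+c(w)-c(s').
\end{align*}
Let $W=\lambda(P)$, $E=\rho(P)$ and $N=\rho(W)=\lambda(E)$. Write $h(W)=(w',n)$
and $v(E)=(e',n')$. Computing $\pos(N)-\pos(P)$ through $E$ and through $W$
gives Equation~\eqref{eq:square}.

Let $\varepsilon$ and $\varepsilon'$ count the shims just after $W$ and just
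before $E$. Lemma~\ref{lem:shims} applied to $P$ gives $\varepsilon=\chi(w)$
and $\varepsilon'=\chi(e)$. It also applies to $N$, because
\[
\pos(W)-\pos(N)=-3g+c(w')-c(n),
\qquad
\pos(E)-\pos(N)=3g+c(e')-c(n')
\]
with $(n,w')\in H^{-1}$ and $(n',e')\in V^{-1}$. This gives
$\varepsilon=\chi(w')$ and $\varepsilon'=\chi(e')$. By Lemma~\ref{lem:square},
we obtain $s=s'$, $e=e'$ and $w=w'$.

The first equality says that, for every beam $P$, the pairs $h(P)$ and $v(P)$
have the same first component. Call it $\ell(P)$. The other two equalities say
that
\[
\bigl(\ell(P),\ell(\rho(P))\bigr)=h(P)\in H
\qquad\text{and}\qquad
\bigl(\ell(P),\ell(\lambda(P))\bigr)=v(P)\in V.
\]
Choose a beam $P_0$ by Lemma~\ref{lem:exists}. For $(i,j)\in\N^2$, let $f(i,j)$
be the Wang tile in the label $\ell(\rho^i\lambda^j(P_0))$. As $\lambda$ and
$\rho$ commute, $f$ is a tiling of $\N^2$ by $\T$. So $\T$ tiles the plane by
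(W3).

Suppose now that the tiling by $\B_\T$ is doubly periodic. Its periods commute
with $\lambda$ and $\rho$ and preserve $\ell$. Hence these three maps are
defined on the set of beams modulo periods, which is finite. On this set,
$\lambda^{q+p}=\lambda^q$ and $\rho^{q+p}=\rho^q$ for some $p,q\geq1$. It
follows that $f(i+p,j)=f(i,j)=f(i,j+p)$ for all $i,j\geq q$. Repeating the
restriction of $f$ to $[q,q+p-1]^2$ gives a doubly periodic tiling by $\T$.
\end{proof}

\section{Undecidability and aperiodicity}\label{sec:undecidability}

In this section, we prove the converse of Proposition~\ref{prop:decode} and
deduce the main results.

\begin{proposition}\label{prop:encode}
If $\T$ tiles the plane, then so does $\B_\T$. If $\T$ admits a doubly periodic
tiling, then so does $\B_\T$.
\end{proposition}

\begin{proof}
Let $f:\Z^2\to\T$ be a tiling, and let $t(i,j)=(f(i,j),i\bmod2,j\bmod2)$. Then
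$(t(i,j),t(i+1,j))\in H$ and $(t(i,j),t(i,j+1))\in V$. For each $(i,j)\in\Z^2$,
we put a beam $P(i,j)$ in the track $T_{i+j}$, at position
\[
3g(i-j)+c(t(i,j)).
\]

Two consecutive beams of a track have the form $W=P(i,j+1)$ and $E=P(i+1,j)$.
Let $w=t(i,j+1)$ and $e=t(i+1,j)$. The number of cells between them is
\[
g+c(e)-c(w)=2RK+m,
\qquad\text{where}\quad m=R+c(e)-c(w)\in[1,2R-1].
\]
We fill these cells with $2R$ spacers and $m$ shims. We put $\chi(w)$ shims
just after $W$ and $\chi(e)$ shims just before $E$. This uses exactly one shim,
since $w$ and $e$ have opposite parities. The other shims go in the first $m-1$
of the $2R-1$ junctions between spacers. This defines a sequence of tracks, and
we check that it has no clash.

The gap between $W$ and $E$ satisfies the hypotheses and condition (ii) of
Lemma~\ref{lem:shims}, both for the beam $P(i,j)$ below it and for the beam
$P(i+1,j+1)$ above it. As $(i,j)$ varies, this covers both sides of every gap
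and of every beam. So no clash involves a probe or a mark of a gap.

All remaining marks lie in wings. The right wing of $P(i,j)$ faces the left
wing of $P(i+1,j)$, and its left wing faces the right wing of $P(i,j+1)$. Any
other two wings in consecutive tracks are at distance at least $g-R$. Consider
two facing wings, and take the first cell of the lower one as the origin. The
gauge of the lower wing is $K+U_Q$ for some $Q\in\{H,V\}$, and the upper wing
starts in a column $\delta\in D_Q$. The upper marks of the lower wing and the
lower marks of the upper wing are contained respectively in
\[
\{2,5,8\}\cup(K+U_Q)\cup J
\qquad\text{and}\qquad
\delta+\{5,\ K,\ 2K-2R,\ 2g-2K+2R\}.
\]
Only one of the two wings is a left wing, so the marks $2,5,8$ and the mark
$\delta+5$ are not present together. The pointer $\delta+K$ does not clash with
the gauge, by \eqref{eq:gauge}. Every other pair is at distance more than $R$,
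since $|\delta|<R$, $K=20R$ and $K+U_Q\subseteq[18R,22R]$.

So the tracks form a stack, and Proposition~\ref{prop:stack} gives a tiling by
$\B_\T$. If $f$ is doubly periodic, it has periods $(p,0)$ and $(0,p)$ for some
even $p>0$. The tiling that we built then has the periods $(3gp,2p)$ and
$(-3gp,2p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The binary bars $\spacer$ and $\beam$ are given explicitly in terms of $\T$ in
Section~\ref{sec:construction}. Statements (i) and (ii) follow from
Propositions~\ref{prop:decode} and~\ref{prop:encode}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For each $j\in[2,k-4]$, add to $\B_\T$ the bar with top word $1^j$ and bottom
word $0^j$. This gives a set $\B$ of $k$ binary bars. In any tiling, each new
bar can be replaced by $j$ copies of $\fx$. So Theorem~\ref{thm:main} also
holds for $\B$, and undecidability for $k$ bars follows from (W1) and (W2).

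As in \cite{JR12}, we cut each bar of $\B$ into unit squares and give a new
color to each cut. The tilings by the resulting Wang tile set $\T'$ are in
bijection with the tilings by $\B$, and the bijection commutes with
translations. If $L$ is the total length of the bars of $\B$, then $\T'$ has
$L$ tiles. It uses $L-k+1$ colors on the left side, as many on the right side,
and two colors on each of the other sides. Its deficiency is $k-1$, which gives
undecidability for the second class.

Finally, choose $\T$ aperiodic. Then $\T'$ tiles the plane and has no doubly
periodic tiling. By (W3), it is aperiodic, and so is $\B$.
\end{proof}

\section{Perspectives}

The tiling problem remains open for 3 and 4 bars, and for deficiency 2 and 3.
We do not know whether aperiodic sets exist in these cases. If none does, the
problem is decidable, since one can search at the same time for a doubly
periodic tiling and for a square that cannot be tiled.

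Our construction uses three bars for the exclusion rule and one to store $\T$.
The spacer is there to let the beams slide and to make the shims readable. Can
one of the fillers take over this role, without the fillers tiling the plane on
their own? This would be a route to 4 bars.

The beam is very long, even when $\T$ is the aperiodic set of 11 tiles of
Jeandel and Rao \cite{JR21}. What is the least total length of an aperiodic set
of 5 Wang bars?

\end{document}
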